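\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\title[Polynomial Fourier series]{The spectrum of singularities of\\ polynomial Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the convergence and the local regularity of $F_s(x)=\sum_{n\ge1}n^{-s}e^{2i\pi P(n)x}$, where $P$ is any integer polynomial of degree $k\ge3$ and $s>1/2$. We give a Diophantine formula for the H\"older and $L^2$-exponents at all irrational points where they are below an explicit threshold, and we compute the multifractal spectrum exactly up to that threshold. This confirms a prediction of Chamizo and Ubis, and shows that the Frisch--Parisi formalism fails in every degree $k\ge3$. We then prove that the formula does not persist in general: for $P(n)=n^k+n^2$ and $k\ge6$, singularities that complete exponential sums do not detect make the spectrum strictly larger. For $P(n)=n^k$, persistence of our upper bound would imply Hua's inequality with only $2k+2$ variables.
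\end{abstract}

\maketitle

\section{Introduction}

The regularity of Riemann's series
$$R(x)=\sum_{n=1}^{+\infty}\frac{\sin(2\pi n^2x)}{n^2}$$
changes from point to point in a way that is now well understood. Hardy \cite{Hardy} and Gerver \cite{Gerver} studied its differentiability. Jaffard \cite{Jaffard} expressed its H\"older exponent at $x$ through the rational approximations of $x$, and deduced its multifractal spectrum. Seuret and Ubis \cite{SU} obtained a similar formula for the unbounded series $\sum n^{-s}e^{2i\pi n^2x}$, $1/2<s\le1$, by measuring the regularity in $L^2$. Behind these results lies the transformation law of the theta function.

We consider here the series
\begin{equation}\label{defF}
F_s(x)=\sum_{n=1}^{+\infty}\frac{e(P(n)x)}{n^s},\qquad e(t)=e^{2i\pi t},
\end{equation}
where $P\in\Z[X]$ has degree $k\ge3$, so that no such law is available. The series converges in $L^2([0,1])$ for $s>1/2$, and uniformly for $s>1$. We treat together the H\"older exponent and the $L^2$-exponent of Calder\'on and Zygmund \cite{CZ}. From now on, either $r=2$ and $s>1/2$, or $r=\infty$ and $s>1$.

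\begin{definition}
Let $\|g\|_{r,x,H}$ be the $L^r$ norm of $g$ for the uniform probability measure on $[x-H,x+H]$. The exponent $\alpha_r(x)$ is the supremum of the real numbers $\alpha$ for which there are a polynomial $Q$ and a constant $C$ such that
$$\|F_s-Q\|_{r,x,H}\le CH^\alpha\qquad(0<H\le1).$$
The multifractal spectrum is $d_r(\alpha)=\dim\{x:\alpha_r(x)=\alpha\}$, where $\dim$ is the Hausdorff dimension.
\end{definition}

One has $\alpha_\infty\le\alpha_2$, and $\alpha_2$ may be negative. It is convenient to write the exponents as
$$h(\sigma)=\frac{s-1+\sigma}{k}.$$
Then $\sigma$ corresponds to Weyl sums of length $N$ and size $N^{1-\sigma}$, and $\sigma=1/2$ to square-root cancellation.

The spectrum of \eqref{defF} was investigated by Chamizo and Ubis \cite{CU1,CU2}. Let $\nu$ be the largest multiplicity of a complex zero of $P'$, and $\nu_0=\max(\nu,2)$. The main theorem of \cite{CU2} states that, for $1+k/2<s<k$,
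\begin{equation}\label{CU}
d_\infty(h(\sigma))\ge\frac{(\nu_0+2)\sigma}{k}\qquad(0\le\sigma<1/2).
\end{equation}
The upper bound proved there behaves like $2^{k+1}\sigma/k$ near $0$, and the authors predicted that \eqref{CU} is an equality for small $\sigma$. To our knowledge, the spectrum had not been determined on any part of the range $0<\sigma<1/2$ for any polynomial of degree at least $3$. Our first aim is to prove the prediction, for all $P$ and all $s$.

\begin{definition}
For an irreducible fraction $a/q$, put
$$G(a/q)=\frac1q\sum_{n=1}^q e\big(aP(n)/q\big).$$
For irrational $x$, let $\sigma_P(x)\in[0,+\infty]$ be the infimum of the $\sigma>0$ such that
$$|G(a/q)|\ge|x-a/q|^{\sigma/k}\quad\text{for infinitely many }a/q.$$
\end{definition}

For $P=X^2$, this would be the inverse of the approximation rate used in \cite{Jaffard,SU}. We also set
$$K=\min\big(2^{k-1},k(k-1)\big),\qquad \sigma_0=\min\Big(\frac1K,\frac{k-2+2s}{kK-2}\Big).$$
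Note that $\sigma_0=1/K$ as soon as $s\ge1-1/K$. We begin with the convergence of the series.

\begin{theorem}\label{convergence}
Let $x$ be irrational, and
$$L(x)=\limsup_{X\to+\infty}\frac{\log\big|\sum_{n\le X}e(P(n)x)\big|}{\log X}.$$
If $\sigma_P(x)<1/K$, then $L(x)=1-\sigma_P(x)$. Otherwise $L(x)\le1-1/K$. In particular, for $1-1/K<s\le1$, the series \eqref{defF} converges at $x$ if $\sigma_P(x)>1-s$, and diverges if $\sigma_P(x)<1-s$.
\end{theorem}

The same quantity governs the regularity.

\begin{theorem}\label{smoothness}
Let $P\in\Z[X]$ have degree $k\ge3$.
\begin{enumerate}
\item[(i)] Let $x$ be irrational. If $\sigma_P(x)<\sigma_0$, then $\alpha_r(x)=h(\sigma_P(x))$. Otherwise $\alpha_r(x)\ge h(\sigma_0)$.
\item[(ii)] For every $0<\sigma<\sigma_0$,
\begin{equation}\label{spectrum}
d_r(h(\sigma))=\frac{(\nu_0+2)\sigma}{k}.
\end{equation}
\end{enumerate}
\end{theorem}

For cubic polynomials and $s\ge3/4$, this covers the left half of the range $0<\sigma<1/2$.

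Two consequences are worth stating. Let $\Delta_jF_s$ be the Littlewood--Paley block of $F_s$ at frequency $2^j$ (see Section \ref{sec2}), and
$$\zeta(\rho)=\liminf_{j\to+\infty}-\frac1j\log_2\int_0^1|\Delta_jF_s|^\rho .$$
The Frisch--Parisi formalism predicts that the spectrum at $\alpha$ equals $\inf_{\rho>0}(1+\rho\alpha-\zeta(\rho))$. For Riemann's series it gives the increasing part of the spectrum \cite{Jaffard}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] The Frisch--Parisi prediction is strictly larger than $d_r(h(\sigma))$ for every $0<\sigma<\sigma_0$.
\item[(ii)] For $0<\sigma<1/K$, the set of $x$ such that $|\sum_{n\le X}e(P(n)x)|\ge X^{1-\sigma}$ for infinitely many integers $X$ has dimension $(\nu_0+2)\sigma/k$.
\end{enumerate}
\end{corollary}

Part (ii) is closely related to work of Baker, Chen and Shparlinski \cite{BCS}. For small $\sigma$, they proved the upper bound $(k+1)\sigma/k$ for all polynomials, which is sharp for monomials by \cite{CS}, and they suggested that it is sharp for all integer polynomials. We see that this holds only when $\nu_0=k-1$.

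\medskip

Complete sums can never produce more than the right side of \eqref{spectrum}, whatever the value of $\sigma$ (Lemma \ref{cover}). One might therefore expect \eqref{spectrum} to hold up to $\sigma=1/2$. Our next theorem shows that it does not.

\begin{theorem}\label{lower}
Let $0<\sigma<1/2$. If $r=\infty$, assume that $s>1+(k-1)\sigma$.
\begin{enumerate}
\item[(i)] One has $d_r(h(\sigma))\ge(\nu_0+2)\sigma/k$.
\item[(ii)] Suppose that $P=P_1+\dots+P_b$, where $P_i\in\Z[X]$ has degree $v_i\ge2$, and that for some complex number $\xi$, each $P_i-P_i(\xi)$ has a zero of order $u_i\ge2$ at $\xi$. If $v_{i-1}<\sigma u_i$ for $2\le i\le b$, then
$$d_r(h(\sigma))\ge\min_{1\le j\le b}\frac{\sigma(1+u_1+\dots+u_j)-(v_1+\dots+v_{j-1})}{v_j}.$$
\end{enumerate}
\end{theorem}

Part (i) extends \eqref{CU} to all $s\ge(k+1)/2$, and to all $s>1/2$ in the $L^2$ sense. Part (ii) is the new phenomenon. Take $P=X^2+X^k$ with $k\ge6$, so that $\nu_0=2$. With $\xi=0$ and $(u_1,u_2)=(v_1,v_2)=(2,k)$, we obtain
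\begin{align*}
d_r(h(\sigma))&=\frac{4\sigma}{k}&&\text{for }0<\sigma<\sigma_0,\\
d_r(h(\sigma))&\ge\frac{(k+3)\sigma-2}{k}>\frac{4\sigma}{k}&&\text{for }\frac2{k-1}<\sigma<\frac12.
\end{align*}
This applies to the H\"older spectrum in the whole range of $s$ considered in \cite{CU2}. So the spectrum is not linear, and near $\sigma=1/2$ it exceeds the bound \eqref{CU} by a factor that grows linearly with $k$.

The idea is as follows. Let $p$ be a prime of size $N^\sigma$. If $p^kx$ is within $(p/N)^k$ of an integer, and $p^2x$ is within $(p/N)^2$ of an integer, then the multiples of $p$ contribute about $N/p$ to a Weyl sum of length $N$. The second condition is much weaker than the congruence that would make a complete sum large. Large Weyl sums that escape the usual main term were found, in a two-variable setting, by Brandes, Parsell, Poulias, Shakan and Vaughan \cite{BPPSV}. The main difficulty here is to obtain an exact exponent on a set of known dimension, at scales where Weyl's inequality is useless. Like Chamizo and Ubis, we replace pointwise bounds by averages. We take these averages with respect to measures modelled on those of Kaufman \cite{Kaufman}, which reduces them to counting solutions of congruences.

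\medskip

For pure powers, part (ii) gives nothing beyond $(k+1)\sigma/k$, and we do not determine the spectrum for $\sigma\ge\sigma_0$. Our last result measures the difficulty of doing so.

\begin{theorem}\label{waring}
Let $P=X^k$. Suppose that, for some $s>1/2$,
\begin{equation}\label{hyp}
\dim\{x:\alpha_2(x)\le h(\sigma)\}\le\frac{(k+1)\sigma}{k}\qquad\text{for all }0<\sigma<1/2.
\end{equation}
Then, for every $\ep>0$,
\begin{equation}\label{hua}
\int_0^1\Big|\sum_{n\le X}e(n^kx)\Big|^{2k+2}dx\ll X^{k+2+\ep}.
\end{equation}
\end{theorem}

We prove the inequality in \eqref{hyp} for $\sigma<\sigma_0$. As far as we know, \eqref{hua} is open for every $k\ge4$. By the classical argument of \cite[Chapter 2]{Vaughan}, it would give the asymptotic formula in Waring's problem with $2k+3$ variables, to be compared with about $k^2$ in \cite{Bourgain}.

\medskip

Section \ref{sec2} relates the exponents to smooth Weyl sums, and Section \ref{sec3} gives summation formulas for these sums. Theorem \ref{convergence} and the first part of Theorem \ref{smoothness} are proved in Section \ref{sec4}. Section \ref{sec5} contains a general lower bound for Hausdorff dimensions. We use it in Section \ref{sec6} to prove Theorem \ref{lower} and to complete Theorem \ref{smoothness}, and in Section \ref{sec7} to prove Theorem \ref{waring}.

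We leave open whether the bound of Theorem \ref{lower}(ii) is sharp for $X^2+X^k$, and whether \eqref{spectrum} can fail for some $\sigma<1/2$ in degree $3$, $4$ or $5$.

\section{Notations and first properties}\label{sec2}

We write $\T=\R/\Z$, and $\|t\|$ for the distance from $t$ to $\Z$. The letter $p$ denotes a prime, and $\avg$ an arithmetic mean. Implied constants may depend on $P$, $s$ and the fixed exponents $\sigma,\eta,\ep,\dots$, and also on $x$ when a single point $x$ is being studied. Replacing $P$ by $-P$ conjugates $F_s$, so we assume that the leading coefficient $c$ of $P$ is positive.

Fix a smooth $\chi\ge0$ supported in $[1/2,2]$ with $\sum_{j\in\Z}\chi(2^{-j}t)=1$ for $t>0$. For real $N\ge N_0$, with $N_0$ large, put
$$w_N(t)=\chi\Big(\frac{P(t)}{N^k}\Big)\Big(\frac tN\Big)^{-s}\quad(t>0),\qquad S_N(x)=\sum_{n\ge1}w_N(n)e(P(n)x).$$
On the support of $w_N$ one has $t\asymp N$ and $P'(t)\asymp N^{k-1}$. Moreover $w_N^{(j)}\ll N^{-j}$, and $w_N\gg1$ on an interval of length $\gg N$.

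Let $\NN$ be the set of $N\ge N_0$ such that $N^k$ is a power of $2$. For $N^k=2^j$, the block $\Delta_jF_s$ is $N^{-s}S_N$, and $F_s$ differs from $\sum_{N\in\NN}N^{-s}S_N$ by a trigonometric polynomial. For $T\ge1$ we set
$$A_r(N,T;x)=\|S_N\|_{r,x,TN^{-k}}.$$

\begin{lemma}\label{orth}
Uniformly in $x$, one has $A_2(N,T;x)^2\ll N(1+N/T)$. If $f\ge0$ is a trigonometric polynomial, then
$$\int_\T A_2(N,T;x)^2f(x)\,dx\ll\sum_{\substack{n,n'\in\supp w_N\\|n-n'|\le CN/T}}\big|\widehat f(P(n)-P(n'))\big|,$$
where $C$ depends only on $P$.
\end{lemma}

\begin{proof}
Let $H=TN^{-k}$. Choose a Schwartz function $\Phi\ge\mathbf 1_{[-1,1]}$ with $\widehat\Phi$ supported in $[-1,1]$. Then $A_2(N,T;x)^2$ is at most
$$\int_\R|S_N(x+Hu)|^2\Phi(u)\,du=\sum_{n,n'}w_N(n)w_N(n')\,\widehat\Phi(-H\ell)\,e(\ell x),$$
where $\ell=P(n)-P(n')$. Only the terms with $|\ell|\le1/H$ contribute, and they satisfy $|n-n'|\ll N/T$. Both assertions follow.
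\end{proof}

The function $S_N$ is its own convolution with $N^k\Phi_1(N^k\cdot)$, where $\Phi_1$ is a Schwartz function such that $\widehat\Phi_1=1$ on $[1/2,2]$. Splitting the convolution dyadically and applying the Cauchy--Schwarz inequality, we get, for all fixed $j\ge0$ and $B>0$,
\begin{equation}\label{bernstein}
S_N^{(j)}(y)\ll N^{kj}\,T^{1/2}\sum_{i\ge0}2^{-Bi}A_2(N,2^iT;x)\qquad(|y-x|\le TN^{-k}).
\end{equation}
By periodicity, $A_2(N,T;x)\ll A_2(N,N^k;x)$ when $T>N^k$.

The next lemma is a form of the usual wavelet criteria for pointwise regularity (see \cite{Jaffard,JM}).

\begin{lemma}\label{criterion}
Let $x\in\R$ and $\sigma\ge0$.
\begin{enumerate}
\item[(i)] If $|S_N(x)|\ge N^{1-\sigma-o(1)}$ along a sequence of real numbers $N\to+\infty$, then $\alpha_2(x)\le h(\sigma)$.
\item[(ii)] If for some $\theta<h(\sigma)$ one has $A_r(N,T;x)\ll N^{1-\sigma}T^\theta$ for all $N\in\NN$ and $1\le T\le N^k$, then $\alpha_r(x)\ge h(\sigma)$.
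\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\|F_s-Q\|_{2,x,H}\ll H^\gamma$, and define $\Psi$ by $\widehat\Psi=\chi$. All moments of $\Psi$ vanish, so
$$N^{-s}S_N(x)=\int_\R(F_s-Q)(x-N^{-k}u)\Psi(u)\,du.$$
A dyadic decomposition shows that $|u|\le N^k$ contributes $O(N^{-k\gamma})$. The rest is smaller than any power of $1/N$. Hence $s-k\gamma\ge1-\sigma$, that is, $\gamma\le h(\sigma)$.

(ii) Put $\gamma=h(\sigma)$, so that $N^{1-\sigma-s}=N^{-k\gamma}$, and let $m$ be the least nonnegative integer with $m\ge\gamma$. By \eqref{bernstein} with $T=1$,
$$N^{-s}S_N^{(j)}(y)\ll N^{k(j-\gamma)}\qquad(|y-x|\le N^{-k},\ 0\le j\le m).$$
Let $Q_N$ be the sum of the terms of degree less than $m$ in the Taylor expansion of $N^{-s}S_N$ at $x$. Then $\sum_{N\in\NN}Q_N$ converges to a polynomial. Let $0<H\le1$ and $T=N^kH$. We have
$$\|N^{-s}S_N-Q_N\|_{r,x,H}\ll
\begin{cases}H^\gamma T^{m-\gamma}&\text{if }T\le1,\\ H^\gamma\big(T^{\theta-\gamma}+\sum_{0\le j<m}T^{j-\gamma}\big)&\text{if }T>1.\end{cases}$$
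The sum over $N\in\NN$ is $O(H^\gamma\log(2/H))$, which proves the claim.
\end{proof}

\section{Summation formulas for the Weyl sums}\label{sec3}

\subsection{Complete sums}
For $m\in\Z$, put $G_m(a/q)=q^{-1}\sum_{n=1}^qe((aP(n)+mn)/q)$, so that $G_0=G$. Hua's estimate \cite[Theorem 7.1]{Vaughan} gives, uniformly in $a$ and $m$,
\begin{equation}\label{huacomplete}
G_m(a/q)\ll q^{-1/k+\ep}.
\end{equation}
For $p\nmid a$ we have three more precise bounds, with constants depending only on $P$:
\begin{equation}\label{local}
G(a/p)\ll p^{-1/2},\qquad G(a/p^m)\ll p^{-1}\ \ (m\ge2),\qquad G(a/p^m)\ll p^{-m/(\nu+1)}.
\end{equation}
The first is Weil's bound \cite{Schmidt}. The second holds because averaging over the shifts of $n$ by multiples of $p^{m-1}$ removes all $n$ with $p\nmid P'(n)$. The third is the theorem of Loxton and Vaughan \cite{LV}.

\begin{lemma}\label{cover}
For every $\sigma>0$, one has $\dim\{x:\sigma_P(x)\le\sigma\}\le(\nu_0+2)\sigma/k$.
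\end{lemma}

\begin{proof}
Let $\rho=\nu_0+2+\delta$ with $\delta>0$, and let $B(q)$ be the sum of $|G(a/q)|^\rho$ over the reduced residues $a$ modulo $q$. By the Chinese remainder theorem, $B$ is multiplicative. By \eqref{local},
$$B(p)\ll p^{-1-\delta/2},\qquad B(p^m)\ll
\begin{cases}p^{-1-\delta}&\text{if }2\le m\le\nu+1,\\ p^{-m(1+\delta)/(\nu+1)}&\text{if }m>\nu+1.\end{cases}$$
Hence $\sum_qB(q)<+\infty$.

Let $\sigma'>\sigma$. A point of $[0,1]$ with $\sigma_P(x)\le\sigma$ lies in infinitely many of the intervals of center $a/q\in[-1,2]$ and radius $|G(a/q)|^{k/\sigma'}$. These radii, raised to the power $\rho\sigma'/k$, have a finite sum. So the dimension is at most $\rho\sigma'/k$, and we let $\delta\to0$ and $\sigma'\to\sigma$.
\end{proof}

\subsection{Major and minor arcs}
Fix $0<\eta<1$. We say that $y$ lies on the \emph{major arc} of $a/q$, at scale $N$, if
$$q\le cN^{1-\eta}\qquad\text{and}\qquad|y-a/q|\le q^{-1}N^{1-k-\eta}.$$

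\begin{lemma}\label{minor}
If $y$ lies on no major arc, then $S_N(y)$ and the sums $\sum_{n\le X}e(P(n)y)$ with $X\asymp N$ are $O(N^{1-1/K+\eta})$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there is a fraction $a'/q'$ with $q'\le N^{k-1+\eta}$ and $|q'cy-a'|\le N^{1-k-\eta}$. If $q'\le N^{1-\eta}$, then $y$ lies on the major arc of the reduced form of $a'/(cq')$. So $q'>N^{1-\eta}$. Since $|cy-a'/q'|\le q'^{-2}$, we have
$$\sum_{n\le X}e(P(n)y)\ll X^{1+\ep}\big(1/q'+1/X+q'/X^k\big)^{1/K}.$$
This is Weyl's inequality when $K=2^{k-1}$, and a consequence of \cite{BDG} when $K=k(k-1)$; see \cite[Theorems 4 and 5]{Bourgain}. The bound for $S_N$ follows by partial summation.
\end{proof}

\begin{proposition}\label{major}
If $a/q+\beta$ lies on the major arc of $a/q$, then
$$S_N(a/q+\beta)=G(a/q)I_N(\beta)+O(1),\qquad I_N(\beta)=\int w_N(t)e(\beta P(t))\,dt.$$
Moreover $I_N(\beta)\ll N(1+N^k|\beta|)^{-2}$, and $|I_N(\beta)|\gg N$ if $|\beta|\le N^{-k}/100$.
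\end{proposition}

\begin{proof}
Put $g(t)=w_N(t)e(\beta P(t))$. Poisson summation in each class modulo $q$ gives
$$S_N(a/q+\beta)=\sum_{m\in\Z}G_m(a/q)\,\widehat g(m/q).$$
Both $1/N$ and $|\beta|N^{k-1}$ are $O(N^{-\eta}/q)$, so $g^{(j)}\ll(N^{-\eta}/q)^j$. Hence $\widehat g(m/q)\ll N(N^{-\eta}/|m|)^j$ for $m\ne0$, and these terms sum to $O(1)$ when $j$ is large. The upper bound for $I_N$ follows from two integrations by parts in the variable $P(t)/N^k$. The lower bound holds because $|\beta P(t)|\le1/50$ on the support of $w_N$.
\end{proof}

\section{Proof of Theorem \ref{convergence} and of Theorem \ref{smoothness}(i)}\label{sec4}

In this section $x$ is a fixed irrational number.

\subsection{Upper bound for the exponents}
Suppose that $\sigma_P(x)<\sigma<1/K$. There are fractions $a/q$ arbitrarily close to $x$ with $|G(a/q)|\ge|x-a/q|^{\sigma/k}$. For such a fraction, define $N$ by $|x-a/q|=N^{-k}/100$. Then $|G(a/q)|\gg N^{-\sigma}$, and \eqref{huacomplete} gives $q\ll N^{k\sigma+\ep}$. Since $k/K\le3/4$, the point $x$ lies on the major arc of $a/q$ for $\eta=1/5$. By Proposition \ref{major},
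$$|S_N(x)|\gg N^{1-\sigma}\qquad\text{for arbitrarily large }N.$$
Partial summation gives $L(x)\ge1-\sigma$, and Lemma \ref{criterion}(i) gives $\alpha_r(x)\le h(\sigma)$. Letting $\sigma$ decrease to $\sigma_P(x)$, we obtain $L(x)\ge1-\sigma_P(x)$ and $\alpha_r(x)\le h(\sigma_P(x))$.

\medskip

For the converse inequalities, we take $\sigma<1/K$ with either $\sigma=0$ or $0<\sigma<\sigma_P(x)$. Then
\begin{equation}\label{dioph}
G(a/q)\ll|x-a/q|^{\sigma/k}\qquad\text{for all }a/q.
\end{equation}
We choose $\eta$ so small that $\kappa:=1/K-\eta>\sigma$.

\subsection{Convergence}
It is enough to show that $\sum_{n\le X}e(P(n)x)\ll X^{1-\sigma}$. By Lemma \ref{minor}, we may assume that $x=a/q+\beta$ lies on a major arc at scale $X$. For large $X$ we then have $|\beta P'|\le1/(4q)$ on $[0,X]$, and
$$\sum_{n\le X}e(P(n)x)=\sum_{-q/2<m\le q/2}G_m(a/q)\sum_{n\le X}e\big(\beta P(n)-mn/q\big).$$
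We use the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}: if $\varphi'$ is monotone and $\|\varphi'\|\ge\lambda$ on an interval, then the sum of $e(\varphi(n))$ over this interval is $O(1/\lambda)$.

For $m\ne0$ the inner sum is therefore $O(q/|m|)$. By \eqref{huacomplete}, these terms contribute $O(q^{1-1/k+\ep})$, which is $O(X^{1-\sigma})$. For $m=0$, we bound the terms $n\ll|\beta|^{-1/k}$ trivially and the others by the same inequality. The inner sum is then
$$\ll\min(X,|\beta|^{-1/k})\le X^{1-\sigma}|\beta|^{-\sigma/k},$$
and \eqref{dioph} concludes. The statement on the series follows by partial summation, and Theorem \ref{convergence} is proved.

\subsection{Lower bound for the exponents}
We assume in addition that $\sigma<\sigma_0$, and we show that $\alpha_r(x)\ge h(\sigma)$. This will prove Theorem \ref{smoothness}(i).

Let $|y-x|\le TN^{-k}$. If $y=a/q+\beta$ lies on a major arc, then $|x-a/q|\le TN^{-k}(1+N^k|\beta|)$. So \eqref{dioph} and Proposition \ref{major} give
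\begin{equation}\label{peak}
S_N(y)\ll N^{1-\sigma}T^{\sigma/k}(1+N^k|\beta|)^{-1}+1.
\end{equation}
Otherwise $S_N(y)\ll N^{1-\kappa}$. Hence $A_\infty(N,T;x)\ll N^{1-\sigma}T^{\sigma/k}$. When $s>1$ we have $\sigma/k<h(\sigma)$, and Lemma \ref{criterion}(ii) settles the case $r=\infty$.

Now let $r=2$. If $N\le T\le N^k$, Lemma \ref{orth} gives
$$A_2(N,T;x)\ll N^{1/2}\le N^{1-\sigma}T^{(\sigma-1/2)/k}.$$
Suppose that $T\le N$. The centers of the major arcs are at least $c^{-2}N^{2\eta-2}$ apart. Since $k\ge3$, these arcs and the interval $|y-x|\le TN^{-k}$ all have radius at most $N^{-2}$. So for large $N$ this interval meets at most one major arc. Integrating the square of \eqref{peak}, and using also the bound $A_2\ll NT^{-1/2}$ of Lemma \ref{orth}, we find
\begin{align*}
A_2(N,T;x)&\ll N^{1-\sigma}T^{\sigma/k-1/2}+\min\big(N^{1-\kappa},NT^{-1/2}\big)\\
&\le N^{1-\sigma}\big(T^{\sigma/k-1/2}+T^{(\sigma/\kappa-1)/2}\big).
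\end{align*}
The exponents $(\sigma-1/2)/k$ and $\sigma/k-1/2$ are less than $h(\sigma)$ because $s>1/2$. The inequality $(K\sigma-1)/2<h(\sigma)$ is equivalent to $\sigma<(k-2+2s)/(kK-2)$, so the third exponent is also less than $h(\sigma)$ if $\eta$ is small. Lemma \ref{criterion}(ii) applies again.

\section{A lower bound for the dimension of limsup sets}\label{sec5}

We need sets of large dimension on which some Weyl sums are large while none is much larger. The following proposition provides them. It is in the spirit of \cite{Kaufman} and of the energy criterion of Persson and Reeve \cite{PR}; the functions $U_i$ will take care of the upper bounds.

\begin{proposition}\label{limsup}
Let $0<t<1$. Let $(f_j)$ be continuous probability densities on $\T$, and let $\lambda_j:\T\to[0,1]$ and $U_i:\T\to[0,+\infty)$ be countably many continuous functions. Assume that:
\begin{enumerate}
\item[(a)] $\sum_{\ell\ne0}|\widehat f_j(\ell)|^2|\ell|^{t-1}\to0$ as $j\to+\infty$;
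\item[(b)] $\sum_i\sup_j\int U_if_j<+\infty$;
\item[(c)] $\lambda_jf_j\,dx$ converges weakly to $\vartheta\,dx$, where $\vartheta>0$ almost everywhere.
\end{enumerate}
Then the set of points $x$ that satisfy $\sum_iU_i(x)<+\infty$ and belong to $\supp\lambda_j$ for infinitely many $j$ has dimension at least $t$.
\end{proposition}

\begin{proof}
Fix $0<u<t$ and put $U=\sum_iU_i$. For a finite positive measure $\mu$, let
$$\EE(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{\|x-y\|^u}+\int U\,d\mu.$$
We identify densities with measures. By (a), $f_j\to1$ weakly. Hence $\vartheta\le1$, and $U$ is integrable by (b). So $\EE$ is finite on bounded densities, and continuous under bounded almost everywhere convergence. The Fourier coefficients of $\|x\|^{-t}$ are $O((1+|\ell|)^{t-1})$, so (a) also implies that
\begin{equation}\label{energy}
\iint\|x-y\|^{-t}f_j(x)f_j(y)\,dx\,dy\ll1
\end{equation}
for large $j$.

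Let $g$ be a continuous probability density and $\ep>0$. We claim that for all large $j$, there is a continuous probability density $g'$ supported in $\supp g\cap\supp\lambda_j$ with $\EE(g')\le\EE(g)+\ep$.

Take $\delta$ small, and approximate $\vartheta^{-1}\mathbf 1_{\vartheta>\delta}$ boundedly and almost everywhere by continuous functions. This gives a continuous $\psi\ge0$ such that $\int g\psi\vartheta$ and $\EE(g\psi\vartheta)$ are as close as we wish to $1$ and $\EE(g)$. The functions $g_j=g\psi\lambda_jf_j$ converge weakly to $g\psi\vartheta$, and $g_j\le Cf_j$ with $C$ independent of $j$. By \eqref{energy}, the pairs with $\|x-y\|\le\delta'$ contribute $O(C^2\delta'^{\,t-u})$ to $\EE(g_j)$. By (b), the tails of $\sum_i\int U_ig_j$ are small uniformly in $j$. What remains are integrals of continuous functions, so $\EE(g_j)\to\EE(g\psi\vartheta)$. Normalizing $g_j$ proves the claim.

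Start from $g=1$ and apply the claim repeatedly, with $\ep=2^{-n}$ and indices $j_1<j_2<\cdots$. The resulting densities have nested supports and bounded $\EE$. A weak limit point $\mu$ is a probability measure supported in $\bigcap_n\supp\lambda_{j_n}$, and $\EE(\mu)<+\infty$ by lower semicontinuity. Thus the set in the statement carries a probability measure of finite $u$-energy, and its dimension is at least $u$.
\end{proof}

From now on, $\Lambda:[0,+\infty)\to[0,1]$ is a continuous function equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty)$.

\section{Proof of Theorem \ref{lower}}\label{sec6}

\subsection{The measures}
Fix $0<\sigma<1/2$, and let $N\in\NN$ be large. We run two constructions at the same time. In each, $\PP$ is a set of primes in $[Q,2Q]$, with $Q=N^\tau$.

\smallskip\noindent
\emph{Case I.} Here $\tau=2\sigma$, $b=1$, $u_1=1$ and $v_1=k$. The set $\PP$ consists of the primes $p\equiv1\pmod k$.

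\smallskip\noindent
\emph{Case II.} Here $\tau=\sigma$, and $\xi,b,u_i,v_i$ are as in Theorem \ref{lower}(ii). In particular $v_b=k$, and $\xi$ is algebraic. Let $R\in\Z[X]$ be its primitive minimal polynomial. The set $\PP$ consists of the primes modulo which $R$ has a root, and we fix such a root $0\le n_p<p$.

\smallskip
In both cases $\#\PP\gg Q/\log Q$, by the prime number theorems for progressions and for prime ideals. Put
$$D=\min_{1\le j\le b}\frac{\tau(1+u_1+\dots+u_j)-(v_1+\dots+v_{j-1})}{v_j}\in(0,1).$$
We shall prove that $d_r(h(\sigma))\ge D$. Case II is then part (ii) of the theorem. Case I gives $D=4\sigma/k$, and Case II with $b=1$ and $u_1=\nu+1$ gives $D=(\nu+2)\sigma/k$. Together they prove part (i).

Let $\mathcal K_L(x)=\sum_{|m|<L}(1-|m|/L)e(mx)\ge0$ be the Fej\'er kernel. With a large constant $C_0$, define
$$\phi_p(x)=\prod_{i=1}^b\mathcal K_{L_i}(p^{u_i}x),\qquad L_i=\Big\lceil\frac{C_0N^{v_i}}{p^{u_i}}\Big\rceil,\qquad f_N=\avg_{p\in\PP}\phi_p.$$
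The frequencies of $\phi_p$ form the set
$$\GG_p=\{m_1p^{u_1}+\dots+m_bp^{u_b}:|m_i|<L_i\}.$$
Since $N^{v_{i-1}}=o(p^{u_i})$, each element of $\GG_p$ has only one such representation. Hence $0\le\widehat\phi_p\le1$ and $\widehat\phi_p(0)=1$, so $f_N$ is a probability density. The elements of $\GG_p$ are $O(N^k)$. They are multiples of $p$ in Case I, and of $p^2$ in Case II.

\begin{lemma}\label{lemA}
For $0<t<D$, one has $\sum_{\ell\ne0}\widehat f_N(\ell)^2|\ell|^{t-1}\to0$ as $N\to+\infty$.
\end{lemma}

\begin{proof}
A nonzero integer $\ell\ll N^k$ has $O(1)$ prime factors in $\PP$, so $\widehat f_N(\ell)\ll(\log N)/Q$. If $m_j$ is the last nonzero coefficient of $\ell\in\GG_p$, then $|\ell|\asymp|m_j|p^{u_j}$. The sum is therefore
\begin{align*}
&\ll\frac{\log N}{Q}\max_{p\in\PP}\sum_{j=1}^bL_1\cdots L_{j-1}\,L_j^t\,p^{u_j(t-1)}\\
&\ll\log N\sum_{j=1}^bN^{tv_j+v_1+\dots+v_{j-1}-\tau(1+u_1+\dots+u_j)},
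\end{align*}
and all these exponents are negative.
\end{proof}

\subsection{Local $L^2$ bounds}
The measure $f_N$ is built for the scale $N$, but it controls the Weyl sums of every length.

\begin{lemma}\label{lemB}
Uniformly in $N,M\in\NN$ and $T\ge1$,
$$\int_\T A_2(M,T;x)^2f_N(x)\,dx\ll M(1+M/T)^{1-2\sigma}.$$
Moreover $\int_\T|S_N|^2f_N\ll N^{2-2\sigma}$.
\end{lemma}

\begin{proof}
By Lemma \ref{orth}, we have to count, for each $p\in\PP$, the pairs $n,n'\in\supp w_M$ with $|n-n'|\ll M/T$ and $P(n)-P(n')\in\GG_p$. The second assertion is the same count with $M=N$ and $T=1$.

For these pairs, $|n-n'|\ll\min(M,N^kM^{1-k})\le N$. So $|n-n'|\le W$, where $W\asymp\min(M/T,N)$.

In Case I we have $P(n)\equiv P(n')\pmod p$, which leaves $O(M(1+W/p))$ pairs.

In Case II we have $P(n)\equiv P(n')\pmod{p^2}$. Given $n'$, the solutions $n$ with $p\nmid P'(n)$ lie in at most $k$ classes modulo $p^2$, by Hensel's lemma. They give $O(M(1+W/p^2))$ pairs, and the same holds with $n$ and $n'$ exchanged. If $p$ divides both $P'(n)$ and $P'(n')$, then $n$ and $n'$ lie in fewer than $k$ classes modulo $p$. This gives
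$$O\big((1+M/p)(1+W/p)\big)=O\big(M(1+W/p^2)\big)$$
further pairs.

In both cases the total is $O(M(1+WN^{-2\sigma}))$, and $WN^{-2\sigma}\ll W^{1-2\sigma}$.
\end{proof}

\subsection{Large values}
Put $V=N^{1-\sigma}$ and $\lambda_N=\Lambda(|S_N|\log N/V)$.

\begin{lemma}\label{lemC}
Along a subsequence, $\lambda_Nf_N$ converges weakly to a function $\vartheta$ that is positive almost everywhere.
\end{lemma}

\begin{proof}
Let $Z$ be the finite set of integers of the form $P(\xi_1)-P(\xi_2)$, where $\xi_1,\xi_2$ are complex zeros of $P'$. If $\ell\notin Z$, the system
\begin{equation}\label{system}
P'(X)=P'(Y)=0,\qquad P(X)-P(Y)=\ell
\end{equation}
has no complex solution. By the Nullstellensatz, it has no solution in $\overline\F_p$ when $p$ is large in terms of $\ell$. We first construct functions $Y_N$ on $\T$ such that
\begin{equation}\label{Y}
|Y_N|\ll\frac{|S_N|+1}{V}f_N,\qquad\widehat Y_N(0)\gg1,\qquad\widehat Y_N(\ell)\to0\quad(\ell\notin Z).
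\end{equation}

\smallskip\noindent
\emph{Case II.} Take
$$Y_N(x)=V^{-1}S_N(x)\avg_{p\in\PP}\phi_p(x)e(-P(n_p)x).$$
The first property is clear, and
$$\widehat Y_N(\ell)=V^{-1}\avg_{p\in\PP}\sum_nw_N(n)\,\widehat\phi_p\big(P(n)-P(n_p)-\ell\big)$$
is a sum of nonnegative terms.

For $1\le j<u_i$, the polynomial $R^{u_i-j}$ divides $P_i^{(j)}$ in $\Z[X]$, so $p^{u_i-j}$ divides $P_i^{(j)}(n_p)$. Let $n\in\supp w_N$ with $n\equiv n_p\pmod p$. As $p>k$, Taylor's formula gives $P_i(n)-P_i(n_p)=m_ip^{u_i}$ with $m_i\in\Z$, and $|m_i|\le L_i/2$ if $C_0$ is large. So $\widehat\phi_p(P(n)-P(n_p))\ge2^{-b}$. These $n$ have total weight $\gg N/p\asymp V$, whence $\widehat Y_N(0)\gg1$.

Now fix $\ell\notin Z$. A nonzero term has $P(n)\equiv P(n_p)+\ell\pmod{p^2}$. Since $p\mid P'(n_p)$ and \eqref{system} has no solution modulo $p$, we have $p\nmid P'(n)$. By Hensel's lemma there are $O(1+N/p^2)=o(V)$ such $n$, and \eqref{Y} follows.

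\smallskip\noindent
\emph{Case I.} Let $J=[-N^{-k}/100,N^{-k}/100]$, and take
$$Y_N(x)=\avg_{p\in\PP}\phi_p(x)\sum_{a=1}^{p-1}p\,|G(a/p)|^2\,\mathbf 1_J(x-a/p).$$
Apply Proposition \ref{major} with $\eta<1-2\sigma$. On $a/p+J$ it gives $\sqrt p\,|G(a/p)|\ll(|S_N|+1)/V$. Also $\sqrt p\,|G(a/p)|\ll1$ by \eqref{local}, and the first property follows.

The number $\kappa_p=p\int_J\phi_p$ satisfies $\kappa_p\asymp1$. For fixed $\ell$,
\begin{align*}
\widehat Y_N(\ell)&=\avg_{p\in\PP}\kappa_p\sum_{a=1}^{p-1}|G(a/p)|^2e(-\ell a/p)+o(1)\\
&=\avg_{p\in\PP}\kappa_p\Big(\frac{C_p(\ell)}p-1\Big)+o(1),
\end{align*}
where $C_p(\ell)$ counts the points of the curve $P(X)-P(Y)=\ell$ in $\F_p^2$. We use Weil's theorem that an absolutely irreducible plane curve of degree at most $k$ over $\F_p$ has $p+O(\sqrt p)$ points \cite{Schmidt}.

Since $p\equiv1\pmod k$, our curve has $k$ distinct points at infinity, given by $X^k=Y^k$. They are smooth and defined over $\F_p$. If $\ell\notin Z$, the affine part is smooth as well, because \eqref{system} has no solution. The curve is then absolutely irreducible, and $C_p(\ell)=p+O(\sqrt p)$.

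If $\ell=0$, each point at infinity lies on a unique geometric component, which is therefore defined over $\F_p$. The diagonal contains only one of these points, so there is a second such component. Hence $C_p(0)\ge2p-O(\sqrt p)$, and \eqref{Y} holds.

\smallskip
We can now conclude in both cases. By Lemma \ref{lemB}, the $Y_N$ are bounded in $L^1$. By \eqref{Y}, a subsequence converges weakly to a nonzero trigonometric polynomial $Y$. Since $\lambda_Nf_N\le f_N$ and $f_N\to1$ weakly, we may also assume that $\lambda_Nf_N$ converges weakly to a function $0\le\vartheta\le1$.

Where $\lambda_N<1$, we have $|S_N|\le2V/\log N$. So for continuous $\varphi$, the Cauchy--Schwarz inequality and Lemma \ref{lemB} give
$$\Big|\int\varphi Y_N\Big|\ll\frac{\|\varphi\|_\infty}{\log N}+\Big(\int|\varphi|^2\lambda_Nf_N\Big)^{1/2}.$$
In the limit, $|\int\varphi Y|^2\ll\int|\varphi|^2\vartheta$, and this extends to bounded measurable $\varphi$. Taking $\varphi=\overline Y\,\mathbf 1_{\vartheta=0}$ shows that $Y=0$ almost everywhere on $\{\vartheta=0\}$. As $Y$ has finitely many zeros, this set is negligible.
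\end{proof}

\subsection{Conclusion}
For $M\in\NN$ and $T\le M^k$ a power of $2$, put
$$U_{M,T}(x)=\frac{A_2(M,T;x)^2}{M(1+M/T)^{1-2\sigma}(\log M)^3}.$$
Lemmas \ref{lemA}, \ref{lemB} and \ref{lemC} give the hypotheses (a), (b) and (c) of Proposition \ref{limsup}, for every $0<t<D$. We obtain a set of dimension at least $D$ whose points $x$ have two properties.

First, $|S_N(x)|\ge N^{1-\sigma}/\log N$ for infinitely many $N$. So $\alpha_r(x)\le h(\sigma)$, by Lemma \ref{criterion}(i).

Second, for all $M\in\NN$ and $T\ge1$,
\begin{equation}\label{allscales}
A_2(M,T;x)\ll M^{1/2}(1+M/T)^{1/2-\sigma}(\log M)^{3/2}.
\end{equation}
Let $\sigma'<\sigma$ be close to $\sigma$. For $T\le M^k$ we have $1+M/T\le2MT^{-1/k}$, so
$$A_2(M,T;x)\ll M^{1-\sigma'}T^{(\sigma-1/2)/k}.$$
Since $s>1/2$, the exponent of $T$ is less than $h(\sigma')$. Lemma \ref{criterion}(ii) gives $\alpha_2(x)\ge h(\sigma')$, and hence $\alpha_2(x)=h(\sigma)$.

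For the H\"older exponent, \eqref{bernstein} and \eqref{allscales} give
$$A_\infty(M,T;x)\ll M^{1-\sigma'}T^\sigma$$
when $T\le M$. For $T>M$ this follows from the trivial bound $S_M\ll M$. If $s>1+(k-1)\sigma$, then $\sigma<h(\sigma')$, and we conclude in the same way that $\alpha_\infty(x)=h(\sigma)$. Theorem \ref{lower} is proved.

\subsection{Proof of Theorem \ref{smoothness}(ii) and of Corollary \ref{cor}}
By Theorem \ref{smoothness}(i), for $0<\sigma<\sigma_0$ the sets $\{\alpha_r=h(\sigma)\}$ and $\{\sigma_P=\sigma\}$ differ only by rational numbers. The second set depends neither on $r$ nor on $s$. Applying Theorem \ref{lower}(i) with $r=s=2$, and Lemma \ref{cover}, we get
$$\dim\{x:\sigma_P(x)=\sigma\}=\frac{(\nu_0+2)\sigma}{k}\qquad(0<\sigma<1/K).$$
This proves Theorem \ref{smoothness}(ii).

By Theorem \ref{convergence}, the set in Corollary \ref{cor}(ii) contains $\{\sigma_P<\sigma\}$, and its irrational points lie in $\{\sigma_P\le\sigma\}$. Its dimension is therefore as stated.

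For Corollary \ref{cor}(i), note that $m-n$ divides $P(m)-P(n)$. The divisor bound then gives
\begin{equation}\label{fourth}
\int_\T|S_N|^4\ll N^{2+\ep}.
\end{equation}
Since $\int|S_N|^2\asymp N$, H\"older's inequality yields $\int|S_N|^\rho\gg N^{\rho/2-\ep}$ for all $\rho>0$. Also $|S_N|\gg N$ on $[0,N^{-k}/100]$. Hence $\zeta(\rho)\le\min(\rho h(1/2),1+\rho h(0))$, and
$$1+\rho h(\sigma)-\zeta(\rho)\ge\max\Big(1-\frac{\rho(1-2\sigma)}{2k},\frac{\rho\sigma}k\Big)\ge2\sigma.$$
The last step averages the two terms with weights $2\sigma$ and $1-2\sigma$. Finally $\nu_0+2\le k+1<2k$, so $2\sigma$ exceeds the value \eqref{spectrum}.

\section{Proof of Theorem \ref{waring}}\label{sec7}

Let $P=X^k$, assume \eqref{hyp}, and put $\sigma_1=(k-2)/(2k-2)$.

\subsection{The measure of the set of large values}
We claim that for $0<\sigma<\sigma_1$, the set $B_N=\{y\in\T:|S_N(y)|>N^{1-\sigma}\}$ satisfies
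\begin{equation}\label{large}
|B_N|\ll N^{2k\sigma-k+\ep}\qquad(N\in\NN).
\end{equation}
Otherwise there is $\rho\in(2k\sigma,k)$ such that $|B_N|\ge N^{\rho-k}$ for infinitely many $N$. For these $N$, choose a continuous probability density $g_N\le2N^{k-\rho}$ that vanishes outside $B_N$. Since $\sigma<\sigma_1$, we can fix $\delta$ with
\begin{equation}\label{delta}
\frac{2\sigma}{k-2}<\delta<1-2\sigma.
\end{equation}
Let $Q=N^\delta$, let $\PP$ be the set of all primes in $[Q,2Q]$, and put
$$f_N(x)=\avg_{p\in\PP}g_N(p^kx),\qquad\lambda_N=\Lambda\Big(4N^{\sigma-1}\max_{p\in\PP}|S_{Np}|\Big).$$
We apply Proposition \ref{limsup}, without functions $U_i$.

We have $\widehat f_N(\ell)=(\#\PP)^{-1}\sum\widehat g_N(\ell/p^k)$, the sum being over the $p\in\PP$ with $p^k\mid\ell$. If $\ell=p^km\ne0$, this sum has $O(\log(2|m|))$ terms. Moreover $|\widehat g_N|\le1$ and $\sum|\widehat g_N|^2\le2N^{k-\rho}$. For $0<t<1$, we use the Cauchy--Schwarz inequality and split the sum over $m$ at $N^{k-\rho}$:
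\begin{align*}
\sum_{\ell\ne0}|\widehat f_N(\ell)|^2|\ell|^{t-1}&\ll\frac{Q^{k(t-1)}}{\#\PP}\sum_{m\ne0}|\widehat g_N(m)|^2|m|^{t-1}\log(2|m|)\\
&\ll Q^{kt-k-1}N^{(k-\rho)t}(\log N)^2.
\end{align*}
So (a) holds if $t<t_0:=\min\big(1,(k+1)\delta/(k\delta+k-\rho)\big)$.

Next, $w_{Np}(pn)=w_N(n)$ because $P$ is a monomial. Hence
$$S_{Np}(x)=S_N(p^kx)+R_p(x),$$
where $R_p$ collects the terms with $p\nmid n$. The frequencies of $g_N(p^kx)$ are multiples of $p^k$. Counting the solutions of $n^k\equiv n'^k\pmod{p^k}$ with $p\nmid nn'$ by Hensel's lemma, and using \eqref{delta}, we get
$$\int_\T|R_p(x)|^2g_N(p^kx)\,dx\ll Np+N^2p^{2-k}=o(N^{2-2\sigma}).$$
If $g_N(p^kx)>0$ and $|R_p(x)|\le N^{1-\sigma}/2$, then $\lambda_N(x)=1$. By Chebyshev's inequality, $\int(1-\lambda_N)f_N\to0$. So (c) holds with $\vartheta=1$.

Put $\sigma'=(\sigma+\delta)/(1+\delta)<1/2$. On $\supp\lambda_N$ there is a prime $p\in\PP$ with $|S_{Np}(x)|\gg(Np)^{1-\sigma'}$. Proposition \ref{limsup}, Lemma \ref{criterion}(i) and \eqref{hyp} now give
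$$t_0\le\dim\{x:\alpha_2(x)\le h(\sigma')\}\le\frac{k+1}{2k}.$$
This forces $\rho\le k(1-\delta)$. Letting $\delta\to1-2\sigma$, we obtain $\rho\le2k\sigma$, a contradiction. So \eqref{large} holds.

\subsection{The mean value}
Fix $\sigma_2<\sigma_1$ close to $\sigma_1$, and divide $[0,\sigma_2]$ into finitely many short intervals. By \eqref{large}, the set where $|S_N|>N^{1-\sigma_2}$ contributes to $\int|S_N|^{2k+2}$ an amount
$$\ll N^\ep\max_{0\le\sigma\le\sigma_2}N^{(2k+2)(1-\sigma)+2k\sigma-k}=N^{k+2+\ep}.$$
By \eqref{fourth}, the complement contributes $O(N^{(2k-2)(1-\sigma_2)+2+\ep})$. Since $(2k-2)(1-\sigma_1)=k$, it follows that
$$\int_\T|S_N|^{2k+2}\ll N^{k+2+\ep}\qquad(N\in\NN).$$
An even moment of an exponential sum with nonnegative weights counts solutions of an equation, so it increases with the weights. Apart from boundedly many $n$, the indicator of $[1,X]$ is bounded by a constant times the sum of the $w_N$ with $N\in\NN$ and $N\ll X$. Minkowski's inequality then gives \eqref{hua}.

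\end{document}
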